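# Raising the Semion Code Threshold using Two-Stage Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the semion code tolerates considerably more depolarizing noise than previously found. We consider decoders that measure the vertex operators, apply a Pauli $X$ correction, and only then measure the plaquette operators, treating the corrected qubits as erased. We prove that every such decoder has exactly the same logical error rate on the semion code as on the hexagonal toric code, for all lattice sizes $d\ge3$ and all single-qubit Pauli noise with $p_X=p_Y$. Published toric code data therefore apply to the semion code. The correlated matching decoder of Delfosse and Tillich yields a depolarizing threshold $p_{\rm eff}\approx13.3\%$ in polynomial time, compared with the $10.5\%$ obtained with neural decoders. We also give a statistical mechanical model for these decoders, a bound on arbitrary recoveries, and an extension to twisted quantum doubles. For independent bit-flip and phase-flip noise we obtain $9.1\%$, which improves on matching but not on the neural value of $9.5\%$.

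## I. Introduction

Topological codes protect quantum information by storing it in degrees of freedom that no local error can reach. The best understood example is the toric code [1,2]. The double semion model [3] has the same gauge group $\mathbb Z_2$, but its wave functions carry additional signs that turn the vertex excitations into semions. Dauphinais *et al.* [4] made it into a qubit code, the semion code, whose plaquette stabilizers are not Pauli operators. It is the simplest setting in which to ask how much noise tolerance non-Pauli stabilizers cost.

The usual figure of merit is the threshold, the error rate below which the logical error rate vanishes as the code grows. For Pauli codes it can be located by a mapping to a disordered spin model [2,5]. Lacking such a mapping, Varona and Martin-Delgado [6] trained neural decoders for the semion code. They found $10.5\%$ for depolarizing noise and $9.5\%$ for independent noise, and argued that these values are nearly optimal. To our knowledge neither has been improved. Recent rigorous work establishes a positive threshold for general string-net codes [7]. Higher values have been reported for a Pauli realization of the double semion phase [8,9], but that is a different code, with noise acting on four-level qudits.

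In this paper we keep the code and the noise of Ref. [6] and change the recovery. Each stabilizer is still measured once and without error, but we correct the vertex excitations before measuring the plaquettes. Our main result is that, for depolarizing noise, a class of such decoders performs *identically* on the semion code and on the toric code. The class contains the decoder of Delfosse and Tillich [10], whose toric code threshold they found to be about $13.3\%$. The equivalence is proved here. The numerical value is theirs, and we report no simulations.

Several ingredients are known. Correcting fluxes before charges is standard in non-Abelian error correction, where residual bit flips are known to induce phase errors [11–14]. Treating corrected qubits as erased is the idea of Ref. [10], developed there for CSS codes. Our Lemma 1 is a form of the closed string operators of Levin and Wen [3]. The new observation is that, on a trivalent lattice, the non-Pauli part of the residual error acts only on qubits that the noise has already dephased or the decoder has already erased. It therefore has no effect at any order in the error rate.

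Section II describes the code and the noise. Section III introduces the decoders, proves the equivalence and collects the thresholds. We conclude in Sec. IV. The appendices contain the proof of Lemma 1 and the extension to twisted quantum doubles.

## II. Error correction with the semion code

Qubits sit on the edges of a hexagonal lattice with $d\times d$ plaquettes on a torus, $d\geq3$. We identify sets of edges with bit strings, added modulo 2, and write $X_E$ and $Z_E$ for products of Pauli operators over a set $E$. A *cycle* is a set meeting every vertex in zero or two edges. A *boundary* is a cycle $\partial D=\sum_{p\in D}\partial p$, where $D$ is a set of plaquettes and $\partial p$ is the hexagon around $p$. Cycles modulo boundaries form four homology classes.

The vertex operator $Q_v$ is the product of $Z$ over the three edges at $v$. The subspace $\mathcal H_0$ where all $Q_v=1$ is spanned by the states $|c\rangle$ with $c$ a cycle. The plaquette operators $B_p$ of Refs. [4,6] contain phases that make them commute on the whole Hilbert space. These phases equal one on $\mathcal H_0$, the only subspace in which we will measure $B_p$. There the operator $A_p=-B_p$ acts as

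$$
A_p|c\rangle=(-1)^{1+k_p(c)}|c+\partial p\rangle,\qquad k_p(c)=\sum_{j=1}^{6}c_{j-1}(1-c_j), \tag{1}
$$

where $j$ runs clockwise around $\partial p$ and $c_0=c_6$. The semion code is the subspace of $\mathcal H_0$ where all $A_p=1$. Replacing $A_p$ by $X_{\partial p}$ gives the toric code.

A bit-flip pattern $E$ has a vertex syndrome $s(E)$, the set of vertices meeting $E$ an odd number of times. A phase-flip pattern $F$ has a plaquette syndrome $t(F)$, the set of plaquettes with $|F\cap\partial p|$ odd. By Eq. (1), $Z_F$ anticommutes with $A_p$ exactly when $p\in t(F)$, as in the toric code.

The two codes respond differently to a boundary of bit flips. It acts trivially on the toric code, but leaves a phase on the semion code. We need the exact support of this phase.

**Lemma 1.**

(a) There is a diagonal unitary $U$ on $\mathcal H_0$ such that $A_p=UX_{\partial p}U^\dagger$ for all $p$.

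(b) For every boundary $C$ there is a diagonal unitary $\Phi_C$, acting only on the qubits of $C$, such that $X_C|\psi\rangle=\Phi_C|\psi\rangle$ for all semion code states $|\psi\rangle$.

The proof is in Appendix A. The outgoing legs of $C$ do not appear in (b) because the lattice is trivalent: in a cycle, the bit on a leg is the sum of the two adjacent bits of $C$. The unitary $U$ is used only in the analysis and is never applied.

### A. Noise model

Each qubit independently suffers $X$, $Y$ or $Z$ with probabilities $p_X$, $p_Y$ and $p_Z$, and $p_{\rm eff}=p_X+p_Y+p_Z$. Reference [6] studies two cases:

1. Independent bit flips and phase flips, each of probability $p_0$, so that $p_{\rm eff}=2p_0-p_0^2$.
2. Depolarizing noise, with $p_X=p_Y=p_Z=p_{\rm eff}/3$.

We assume $p_X=p_Y$, which includes depolarizing and $Z$-biased noise, and return to independent noise in Sec. III D. Write the error as $X_EZ_F$ up to a phase, and set

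$$
q=p_X+p_Y,\qquad r=\frac{p_Z}{1-q}. \tag{2}
$$

Each edge belongs to $E$ with probability $q$. Given $E$, the bits of $F$ are independent. They are uniformly random on $E$, and equal one with probability $r$ elsewhere.

Let $\Delta_S$ be the channel that applies $Z$ to a uniformly random subset of $S$. It removes the matrix elements $|c\rangle\langle c'|$ for which $c$ and $c'$ differ on $S$, and preserves the others. Hence, for any diagonal unitary $\Phi$ acting only on $S$,

$$
\Delta_S(\Phi\rho\,\Phi^\dagger)=\Delta_S(\rho). \tag{3}
$$

We define the logical error rate as one minus the entanglement fidelity,

$$
\bar p=1-\frac1{16}\sum_k|\mathrm{Tr}(\Pi K_k)|^2 . \tag{4}
$$

Here $\Pi$ projects on the four-dimensional code space and the $K_k$ are Kraus operators of the noise followed by the recovery. For a logical Pauli channel, $\bar p$ is the probability of a nontrivial logical error, the quantity used in Refs. [6,10].

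## III. Two-stage decoders

In Ref. [6] the plaquettes are measured while vertex excitations are still present. Table I of that paper shows the price. After a single $X$ error, the measurement excites a plaquette that does not contain the flipped edge with probability $3/8$. Had the flip been undone first, no plaquette would have been excited. This suggests the following procedure.

A *two-stage decoder* is specified by two classical rules, which may be randomized. The first assigns to a vertex syndrome $s$ an edge set $M$ with $s(M)=s$. The second assigns to $M$ and a plaquette syndrome $t$ an edge set $R$ with $t(R)=t$. The recovery has three steps:

1. Measure all vertex operators, compute $M$, and apply $X_M$.
2. Apply $Z_W$ for a uniformly random $W\subseteq M$, and discard $W$.
3. Measure all plaquette operators, compute $R$, and apply $Z_R$.

All corrections are products of single-qubit Pauli operators, so no semion string operators are needed. The same two rules define a decoder for the toric code.

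### A. Equivalence with the toric code

In a large lattice $M$ almost never equals $E$. The first step leaves a finite density of closed loops of bit flips, each of which is a non-Pauli phase error on the semion code. The next theorem shows that these loops cost nothing.

**Theorem 1.** Let $p_X=p_Y$ and $d\geq3$. For every two-stage decoder,

$$
\bar p_{\rm semion}=\bar p_{\rm toric}. \tag{5}
$$

*Proof.* The entanglement fidelity is linear in the channel, and the pair $(E,M)$ has the same distribution for both codes. It therefore suffices to compare the codes at fixed $E$ and $M$. Set

$$
C=E+M,\qquad S=E\cup M .
$$

Then $C$ is a cycle and $C\subseteq S$.

After step 2 the state has been acted on by $X_CZ_{F'}$, up to a phase, with $F'=F+W$. The bits of $F'$ are independent. They are uniform on $E$ because $p_X=p_Y$, and uniform on $M$ because of step 2. Step 3 uses neither $F$ nor $W$, so we may average over them first. A code state $\rho$, possibly entangled with a reference, becomes

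$$
\mathcal N\circ\Delta_S\,(X_C\,\rho\,X_C), \tag{6}
$$

where $\mathcal N$ applies $Z$ with probability $r$ to each edge outside $S$. This state is supported on $\mathcal H_0$.

Suppose that $C$ is a boundary. For the toric code, $X_C\rho X_C=\rho$. For the semion code, Lemma 1(b) gives $X_C\rho X_C=\Phi_C\rho\,\Phi_C^\dagger$, and Eq. (3) removes $\Phi_C$ because $C\subseteq S$. For both codes, the state (6) therefore equals

$$
\mathcal N\circ\Delta_S(\rho)=\sum_{F'}\Pr(F'\,|\,E,M)\,Z_{F'}\,\rho\,Z_{F'}. \tag{7}
$$

On the term labeled by $F'$, the plaquette measurement returns $t(F')$ with certainty in either code. The final operator $Z_{F'+R}$ thus has the same distribution in the two cases. It commutes with $U$, which maps the toric code onto the semion code by Lemma 1(a). Its trace over the two code spaces is therefore the same, and so are the contributions to the fidelity.

Suppose instead that $C$ is not a boundary. Each code has a basis with one state supported on each homology class. The operator $X_C$ moves every class to a different one, while $Z$ operators and plaquette projectors preserve the classes. Every Kraus operator then has zero trace over the code space, and the contribution to the fidelity vanishes for both codes. ∎

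### B. Matching decoder

Delfosse and Tillich [10] study the toric code on the triangular tiling of the torus given by the Cayley graph of $\mathbb Z_d^2$ with generators $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Its stabilizers are weight-six $X$ operators and weight-three $Z$ operators. On the dual lattice, this is precisely the toric code of Sec. II.

Their Algorithm 3 first finds a bit-flip correction $M$ of minimum weight with the observed vertex syndrome. It then finds a phase-flip correction with the observed plaquette syndrome and minimum weight *outside* $M$. Each step is one minimum-weight perfect matching. Their simulations give a depolarizing threshold of approximately $13.3\%$.

Take these two minimizations as the rules of a two-stage decoder. On the toric code, the plaquette operators commute with $X_M$, so delaying their measurement changes nothing. Step 2 shifts the syndrome from $t(F)$ to $t(F+W)$. The total phase correction $R+W$ therefore has syndrome $t(F)$. Since $W\subseteq M$, it also has minimum weight outside $M$ among the sets with that syndrome. Step 2 thus affects only the choice among equally good corrections, which their algorithm leaves open.

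The toric version of this decoder is therefore an implementation of their algorithm, and Theorem 1 gives the following.

**Corollary 1.** Under depolarizing noise, the semion code has a polynomial-time decoder whose logical error rate equals, for every $d\ge3$ and every $p_{\rm eff}$, that of the Delfosse–Tillich algorithm on the toric code, with ties resolved as above. In particular the two thresholds coincide.

We use their value of $13.3\%$ for this common threshold. It carries the uncertainty of their simulation, including any dependence on tie-breaking.

### C. Optimal decoding

The proof of Theorem 1 also provides a statistical mechanical mapping. Fix $M$ and a pattern $F_0$ with the observed plaquette syndrome. Place spins $\sigma_p=\pm1$ on the plaquettes and $\mu_v=\pm1$ on the vertices. For an edge $e$ separating $p,p'$ and joining $v,v'$, let

$$
x_e=(-1)^{M_e}\sigma_p\sigma_{p'},\qquad z_e=(-1)^{(F_0)_e}\mu_v\mu_{v'} .
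$$

As the spins vary, the set where $x_e=-1$ runs twice over all $E$ for which $E+M$ is a boundary. Likewise, the set where $z_e=-1$ runs twice over all $F'$ that differ from $F_0$ by vertex stabilizers. By Eq. (7), the probability that the correction $Z_{F_0}$ succeeds is proportional to

$$
\mathcal Z(M,F_0)=\sum_{\sigma,\mu}\prod_e\big[1+(1-2q)x_e\big]\Big[1+(1-M_e)(1-2r)\frac{1+x_e}{2}\,z_e\Big]. \tag{8}
$$

The best second rule chooses, among the four classes of $F_0$, the one with the largest $\mathcal Z$. The weights are local and nonnegative. Equation (8) is the hexagonal version of the coupled Ising model of Ref. [5], with the couplings to $\mu$ removed on $M$.

A recovery outside the two-stage class might do better still. To bound the possible gain, let $\bar p_{\rm er}$ be the least error probability in the classical problem of guessing the class of $F$ from $t(F)$ and $E$. This is toric code decoding with erasure rate $q$ and flip rate $r$.

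**Proposition 1.** If $p_X=p_Y$, every recovery channel for the semion code has $\bar p\geq\bar p_{\rm er}$.

*Proof.* Revealing $E$ to the decoder can only help. It may then undo $X_E$, leaving only $Z_F$. Different syndromes $t(F)$ occupy orthogonal subspaces, so measuring them loses nothing. Given $E$ and $t$, and up to a known unitary, the code has suffered one of four logical $Z$-type operators $\bar Z_j$, with the conditional probabilities $\pi_j$ of the four classes. By Lemma 1(a), $\mathrm{Tr}\,\bar Z_i\bar Z_j=4\delta_{ij}$ on the code space.

Let $K_k$ be the Kraus operators of any further recovery, compressed to the code space. Bessel's inequality bounds the fidelity by

$$
\frac1{16}\sum_{j,k}\pi_j|\mathrm{Tr}\,K_k\bar Z_j|^2\leq\frac{\max_j\pi_j}{4}\sum_k\mathrm{Tr}\,K_k^\dagger K_k\leq\max_j\pi_j .
$$

The average of the right-hand side is $1-\bar p_{\rm er}$. ∎

### D. Results

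Independent noise does not satisfy $p_X=p_Y$, but the decoder can enforce this condition. Before step 1, it applies $Y$ to each qubit with probability $p_0$ and discards the record. Each of $X$, $Y$ and $Z$ then occurs with total probability

$$
p_0(1-p_0)^2+p_0^2(1-p_0)=p_0(1-p_0),
$$

so the noise is depolarizing. Setting $3p_0(1-p_0)=0.133$ gives $p_0\approx4.65\%$, or $p_{\rm eff}\approx9.1\%$.

| Noise | Matching [6] | Neural decoder [6] | Two-stage matching |
|---|---|---|---|
| Depolarizing | 7.5% | 10.5% | **13.3%** |
| Independent | 7.6% | **9.5%** | 9.1% |

*Table I. Semion code thresholds in terms of $p_{\rm eff}$. The last column combines Corollary 1 with the numerical estimate of Ref. [10].*

Table I compares the thresholds. For depolarizing noise the threshold rises by more than a quarter, with a decoder that needs no training. The neural value may be close to the best possible when all stabilizers are measured together, but it is not the threshold of the code. For independent noise the added $Y$ errors are costly, and we fall short of the neural decoder.

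By Proposition 1, the optimal depolarizing threshold cannot exceed that of the classical problem with erasures and flips. We can estimate the latter heuristically, in the spirit of the star-triangle conjecture of Ref. [15]. The estimate places the transition where the phase flips on the three edges at a vertex, taken modulo $Q_v$, have one bit of entropy given the erasures. With $b=r(1-r)$ and $H$ the Shannon entropy, the cases of zero, one and at least two erased edges give

$$
(1-q)^3H(1-3b,b,b,b)+3q(1-q)^2\big[1+H(2b,1-2b)\big]+2q^2(3-2q)=1. \tag{9}
$$

At $r=0$ this is $3q-q^3=1$, the exact bond percolation condition for the triangular lattice. At $q=0$ it gives $r\approx6.8\%$, slightly above a recent Monte Carlo value of $6.54(7)\%$ [16]. For depolarizing noise it gives $p_{\rm eff}\approx13.9\%$. Equation (9) is not a proof, but it suggests that no recovery can exceed two-stage matching by much more than half a percentage point.

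## IV. Conclusion

We have proved that two-stage decoders have the same logical error rate on the semion code and on the hexagonal toric code whenever $X$ and $Y$ errors are equally likely. Combined with existing toric code data, this raises the known depolarizing threshold of the semion code from $10.5\%$ to about $13.3\%$. Any future improvement of a two-stage toric code decoder transfers automatically.

The mechanism is not special to semions. Appendix B shows that twisting the quantum double of any finite Abelian group on this lattice at most doubles the logical error rate of a two-stage decoder under qudit depolarizing noise. The twist therefore cannot lower its threshold, even when the resulting anyons are non-Abelian.

Two problems remain open. The first is independent noise without added errors. Lemma 1 still confines the extra phase errors to the loops of $E+M$, and for minimum-weight $M$ each loop requires at least three bit flips. We therefore expect a threshold well above $9.5\%$, but we have not proved it. The second is faulty measurement, where the first stage no longer returns the state exactly to $\mathcal H_0$.

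## Appendix A: Phase left by a boundary of bit flips

Here we prove Lemma 1. Throughout, $c$ is a cycle and $\equiv$ denotes equality modulo 2.

**Local form of the sign.** Label the plaquettes at a vertex $v$ counterclockwise as $p_1,p_2,p_3$. Let $c_i$ now denote the bit on the edge at $v$ that does not belong to $p_i$, with indices modulo 3. Since $c_1+c_2+c_3\equiv0$, the vertex contributes

$$
c_{i+1}(1-c_{i+2})\equiv c_ic_{i+1} \tag{A1}
$$

to $k_{p_i}(c)$. Applying $A_{p_i}$ flips the two bits other than $c_i$.

The count $k_p$ is unchanged when all six bits of the hexagon are flipped, so $A_p^2=1$. Applying $A_{p_1}$ and then $A_{p_2}$ gives the exponent $c_1c_2+(c_2+1)(c_3+1)$ at $v$. The opposite order gives $c_2c_3+(c_1+1)c_2$. These differ by $c_3+1$, where $c_3$ is the bit on the shared edge. The other end of that edge gives the same difference, and no other vertex is affected by the order. Hence the $A_p$ commute.

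**Products of plaquette operators.** Fix an ordering of all plaquettes. For a set $D$ with $C=\partial D$, apply the factors of $A_D=\prod_{p\in D}A_p$ in this order. Then

$$
A_D|c\rangle=(-1)^{m_D(c)}|c+C\rangle,\qquad m_D(c)\equiv|D|+\sum_v m_v(c), \tag{A2}
$$

where $m_v$ collects the terms (A1) at $v$ and depends only on the three bits there. We claim that $m_D(c)$, modulo 2, depends only on the restriction $c|_C$.

If no plaquette at $v$ is in $D$, then $m_v=0$. If one or two are, two edges at $v$ belong to $C$. Their bits determine the third, so $m_v$ is a function of $c|_C$.

If all three are in $D$, call $v$ *interior*, and let $p_1$ be the plaquette applied first. Set $\epsilon_v=+1$ if the order is $(p_1,p_2,p_3)$ and $\epsilon_v=-1$ if it is $(p_1,p_3,p_2)$. With $h=c_1c_2+c_2c_3+c_3c_1$, the two cases give

$$
\begin{aligned}
\epsilon_v=+1:&\quad m_v\equiv c_1c_2+(c_2+1)(c_3+1)+c_3(c_1+1)\equiv h+c_2+1,\\
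\epsilon_v=-1:&\quad m_v\equiv c_1c_2+(c_3+1)c_1+c_2(c_3+1)\equiv h+c_3 .
\end{aligned}
$$

Zero or two of the bits equal one, so $h=(c_1+c_2+c_3)/2$ as an integer. Rename the plaquettes $x,y,z$ in order of application, and write $c_{xy}$ for the bit on the edge between $x$ and $y$. Both cases become

$$
m_v\equiv\frac{1+\epsilon_v}{2}+\frac{\Gamma_v(c)}{2},\qquad \Gamma_v(c)=\epsilon_v\,(c_{xy}+c_{yz}-c_{xz}). \tag{A3}
$$

Direct each edge of the dual lattice from the earlier plaquette to the later one. The even integer $\Gamma_v(c)$ is then the counterclockwise circulation of $c$ around $v$.

In the sum of $\Gamma_v$ over interior vertices, an edge with two interior ends appears with opposite signs and cancels. Every remaining edge has one interior end, so both of its plaquettes are in $D$. Its other end then has exactly two plaquettes in $D$ and lies on $C$. The bit on this edge is therefore determined by $c|_C$, which proves the claim.

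**Part (b).** By the claim, $A_D=X_C\Phi_C$ on $\mathcal H_0$, where $\Phi_C=(-1)^{m_D}$ is diagonal and acts only on $C$. On configurations of $C$ that are not restrictions of cycles we set $\Phi_C=1$. A code state satisfies $A_D|\psi\rangle=|\psi\rangle$, and multiplying by $X_C$ gives $\Phi_C|\psi\rangle=X_C|\psi\rangle$.

**Part (a).** Let $D$ contain all $d^2$ plaquettes. Every vertex is interior, so $\sum_v\Gamma_v(c)=0$. The same cancellation, with every bit replaced by the number 1, gives $\sum_v\epsilon_v=0$. Thus exactly $d^2$ of the $2d^2$ vertices have $\epsilon_v=+1$. Equations (A2) and (A3) give $m_D\equiv d^2+d^2\equiv0$, that is, $\prod_pA_p=1$ on $\mathcal H_0$.

Choose a cycle $c_a$ in each homology class and define

$$
U|c_a+\partial D\rangle=A_D|c_a\rangle .
$$

A boundary determines $D$ up to complementation, which leaves $A_D$ unchanged, so $U$ is well defined. By Eq. (A2) it is diagonal with entries $\pm1$. Since the $A_p$ commute and square to one, $A_pU=UX_{\partial p}$. ∎

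## Appendix B: Extension to twisted quantum doubles

Let $G$ be a nontrivial finite Abelian group. Orient the edges, label their basis states by $G$, and let $\mathcal H_0$ be spanned by the divergence-free configurations. Consider operators on $\mathcal H_0$ of the form

$$
A_p^g|c\rangle=\theta_p^g(c)\,|c+g\,\partial p\rangle ,\qquad g\in G,
$$

where the phase $\theta_p^g$ depends only on edges meeting a vertex of $p$. We require that these operators commute and that $A_p^gA_p^h=A_p^{g+h}$. The code is their common fixed space, assumed nonzero, and Eq. (4) is normalized by its squared dimension. The twisted quantum doubles of $G$ have this form for every 3-cocycle [17], including the models behind the codes of Ref. [18]. The untwisted code has $\theta=1$.

The noise applies a shift and a character to each edge, independently for different edges. We assume that the character is uniformly random whenever the shift is nonzero, as holds for qudit depolarizing noise. A two-stage decoder subtracts a shift pattern $M$ with the measured divergence and dephases the support of $M$. It then measures the $A_p^g$ and applies characters to cancel the outcome.

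**Theorem 2.** For every two-stage decoder, $\bar p_{\rm twisted}\leq2\,\bar p_{\rm untwisted}$.

*Proof.* Let $E$ be the shift error and $C=E-M$. Call $C$ *contractible* if its support contains no noncontractible loop. We first show that Lemma 1(b) holds for contractible $C$. Different connected components act on disjoint qudits, so we may assume that the support $K$ of $C$ is connected.

The complement of $K$ consists of open discs and one outer region. We can write $-C=\sum_p\tau_p\,\partial p$ with $\tau=0$ in the outer region. Then

$$
\prod_pA_p^{\tau_p}=X_{-C}\,\Phi
$$

for a diagonal phase $\Phi$ on $\mathcal H_0$, and $X_C=\Phi$ on the code. We must show that $\Phi(c+z)=\Phi(c)$ for every divergence-free $z$ that vanishes on $K$.

Each vertex of $K$ has at least two of its three edges in $K$, so $z$ vanishes on every edge meeting $K$. The part of $z$ in the outer region enters none of the phases that make up $\Phi$, and we may drop it. The rest lies in discs and equals $\sum_p\lambda_p\,\partial p$ for some $\lambda$. The function $\lambda$ takes one value on the three plaquettes at each vertex of $K$, and hence one value on all plaquettes touching $K$. Since $\sum_p\partial p=0$, we may take that value to be zero.

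If $p$ does not touch $K$, then $A_p^g$ commutes with $X_{-C}$ and with all plaquette operators, and therefore with $\Phi$. This means $\Phi(c+g\,\partial p)=\Phi(c)$. Applying this to each term of $z$ proves that $\Phi$ depends only on $c|_K$.

For contractible $C$, dephasing now removes $\Phi$ as in Eq. (7), and both codes see the same phase errors and syndromes. When the untwisted decoder succeeds, the residual operator is the identity on $\mathcal H_0$, so the twisted decoder succeeds too.

If $C$ is not contractible, its support contains a simple noncontractible loop $\gamma$. A nontrivial character of the total flux through the legs on one side of $\gamma$ is a nontrivial logical operator of the untwisted code. By trivalence, it equals on $\mathcal H_0$ a product of characters on $\gamma$ itself. The phase error is uniform on $\gamma$, so multiplying it by this operator changes neither its distribution nor its syndrome. The untwisted decoder therefore fails with conditional probability at least $1/2$.

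Writing "fail" for failure of the untwisted decoder, we conclude that

$$
\begin{aligned}
\bar p_{\rm twisted}&\leq\Pr(\text{contractible, fail})+\Pr(\text{not contractible})\\
&\leq\Pr(\text{contractible, fail})+2\Pr(\text{not contractible, fail})\\
&\leq2\,\bar p_{\rm untwisted}.\qquad ∎
\end{aligned}
$$
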